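# The local moduli space of a polarized CR manifold: a short proof and a counterexample

Claude

*Autonomous unpublished manuscript*

**Abstract.** Meersseman stated that the transversely integrable deformations of constant type of a compact polarized CR manifold form, locally, the product of a vector space and a finite-dimensional analytic set. We show that this is false in general. Working with all basic forms of Sobolev class, we then give a short proof that such a decomposition exists, as analytic spaces, if and only if the basic $\bar\partial$ operator has closed range on $1$-forms. This condition holds for Riemannian foliations and in complex codimension one.

## Introduction

A polarized CR manifold carries a transversely holomorphic foliation $\mathcal F$ and a CR distribution $(E,J)$ realizing its normal bundle. A deformation of constant type moves $J$ and fixes $E$ and $\mathcal F$. The main result of [Me], Theorem 10.1, makes two assertions about the transversely integrable ones: a certain slice $K_l$ is a finite-dimensional analytic set, and the space of all such deformations is locally the analytic product of $K_l$ and a vector space.

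**We do not prove this theorem in the generality stated, because it is false.** We construct a Levi-flat polarized CR manifold, with a holonomy invariant connection, for which $K_l$ contains balls of every dimension through the origin. The error is in [Me, Proposition 11.1], according to which a certain Laplacian is always Fredholm.

We prove instead a corrected theorem, whose hypothesis is necessary and sufficient. There are three corrections:

- We use all basic forms of Sobolev class, rather than the completion of the smooth ones.
- We assume that $\bar\partial$ has closed range on basic $1$-forms.
- We replace the product map of [Me], which fails to be holomorphic already on an elliptic curve.

For Riemannian foliations the first two corrections are vacuous. There, and in particular for Sasakian manifolds and for suspensions with complex base, we obtain both assertions in the original spaces. In one respect our conclusion is stronger than that of [Me]: structures with the same projection to the slice define isomorphic transversely holomorphic foliations, whether or not there is an invariant connection.

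The closest earlier results are those of El Kacimi Alaoui and Nicolau [EK-N], and of Girbau [Gi]. The former give a versal space for Hermitian foliations, and in codimension one when there is an invariant connection. The latter, as described in [Me, §10], assumes an invariant connection and a closed range condition. The general slice theorem of [M-N] assumes a smooth group action and does not address finite dimension.

Part I fixes notation, Part II proves the corrected theorem (Theorem 3.1), and Part III contains the counterexample (Theorem 8.1 and Proposition 8.3). No lemma of [Me] is used.

As for method, the slice is Kuranishi's [Ku]. His scheme, which [Me] follows, applies the inverse function theorem to the action of diffeomorphisms. This action loses a derivative; Cortés and Pilatus [C-P] handle the loss for complex manifolds by Nash–Moser theory. Our proof of Theorem 3.1 needs no chart on a diffeomorphism group and no basic Laplacian or Green operator. The product map is the solution of one holomorphic ordinary differential equation, and a difference quotient shows that this equation preserves integrability. Splitting off a smooth factor by integrating vector fields is a classical idea [Ro], and the isomorphisms come from Moser's path method [Mo].

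# I. Generalities

## 1. Isochronous forms

Let $X$ be a compact polarized CR manifold of dimension $n=2p+d$. We use only two features of it. The foliation $\mathcal F$ has charts $(z,t)\in\mathbb C^p\times\mathbb R^d$ with holomorphic changes of $z$, and $E$ is a complement of $T\mathcal F$, identified with the normal bundle. Fix an integer $l>n/2+1$, so that the Sobolev space $L^2_{l-1}$ is an algebra.

A section of $\Lambda^q(E^{0,1})^*\otimes E^{1,0}$ is *isochronous*, or basic, if it reads locally $d\bar z^I\otimes\alpha_I$ with $\alpha_I=\alpha_I^j(z)\partial_j$ independent of $t$. Repeated indices are summed. We distinguish three spaces:

- $A^q$, the smooth isochronous forms;
- $A^q_k$, the completion of $A^q$ in $L^2_k$, which is the space used in [Me];
- $B^q_k\supset A^q_k$, the space of all isochronous forms of class $L^2_k$.

The operator $\bar\partial$ and the bracket $[\alpha,\beta]=d\bar z^I\wedge d\bar z^J\otimes[\alpha_I,\beta_J]$ are those of the local leaf spaces. Since $L^2_{l-1}$ is an algebra,
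$$\|[\alpha,\beta]\|_{l-1}\le C\big(\|\alpha\|_l\|\beta\|_{l-1}+\|\alpha\|_{l-1}\|\beta\|_l\big).\tag{1.1}$$

A small $\omega\in B^1_l$ encodes the deformation whose $(1,0)$-forms are $\theta^j=dz^j+\omega^j_i\,d\bar z^i$. Put
$$F(\omega)=\bar\partial\omega-\tfrac12[\omega,\omega]\in B^2_{l-1},\qquad \bar\partial_\omega=\bar\partial-[\omega,\cdot\,].$$
The factor $-\frac12$ is absorbed into the bracket in [Me]. We have $d\theta^j\equiv F(\omega)^j$ modulo the $\theta^k$, so transverse integrability means $F(\omega)=0$. Moreover,
$$dF_\omega=\bar\partial_\omega,\qquad \bar\partial_\omega\bar\partial_\omega\eta=-[F(\omega),\eta]\quad(\eta\in B^0_l).\tag{1.2}$$

Let $\phi$ be a diffeomorphism near the identity which preserves $\mathcal F$, with transverse part $h(z)$. Pulling back the $\theta^j$ gives
$$\phi^*\omega=\big(\partial h+(\omega\circ h)\,\partial\bar h\big)^{-1}\big(\bar\partial h+(\omega\circ h)\,\bar\partial\bar h\big),\tag{1.3}$$
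and shows that $F(\omega)=0$ implies $F(\phi^*\omega)=0$.

If $\xi$ is an isochronous vector field, the flow $\phi_s$ of the section $\xi+\bar\xi$ of $E$ preserves $\mathcal F$. When $F(\omega)=0$, we have
$$\frac{d}{ds}\Big|_{s=0}\phi_s^*\omega=\bar\partial_\omega\big(\xi+\omega(\bar\xi)\big).\tag{1.4}$$
Indeed, by (1.3) the coefficient of $d\bar z^i$ on the left is
$$\bar\partial_i\xi-[\omega_i,\xi]+\bar\xi^k\,\bar\partial_k\omega_i+(\bar\partial_i\bar\xi^k-\omega_i^j\partial_j\bar\xi^k)\,\omega_k,$$
and $F(\omega)=0$ says that $\bar\partial_k\omega_i=\bar\partial_i\omega_k-[\omega_i,\omega_k]$.

We use two standard facts about the group $\mathrm{Diff}^{l+1}$ of diffeomorphisms of class $L^2_{l+1}$; see [E-M, §§2–3] and [I-K-T].

**(S1)** Composition $L^2_k\times\mathrm{Diff}^{l+1}\to L^2_k$ is continuous for $0\le k\le l+1$. Composition $L^2_{l+1}\times \mathrm{Diff}^{l+1}\to L^2_l$ is of class $C^1$.

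**(S2)** The flow of a vector field of class $L^2_{l+1}$ is a $C^1$ curve in $\mathrm{Diff}^{l+1}$.

## 2. The operator $\bar\partial$

Inside the Hilbert space $B^1_l$, set
$$V=\bar\partial B^0_{l+1},\qquad S=V^\perp=\operatorname{Ker}\bar\partial^*,\qquad H=S\cap\operatorname{Ker}\bar\partial .$$
As in [Me], $\bar\partial^*$ is the Hilbert adjoint.

**Lemma 2.1.** *(i) For $k\geq1$, the operator $\bar\partial$ has closed range on $B^0_{k+1}$ and on $A^0_{k+1}$. Its kernel $H^0$ is finite-dimensional and consists of smooth fields.*

*(ii) The space $H$ is finite-dimensional, and $H\cap\bar\partial B^0_l=0$.*

*Proof.* Apply interior elliptic regularity in the variable $z$, in finitely many charts. If $\xi\in B^0_k$ and $\bar\partial\xi\in B^1_k$, we get $\xi\in B^0_{k+1}$ and
$$\|\xi\|_{k+1}\le C(\|\bar\partial\xi\|_k+\|\xi\|_k).$$
With Rellich's lemma this gives (i). It also gives $H\cap\bar\partial B^0_l\subset H\cap V=0$.

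As in [D-K] and [GM], consider all forms on the involutive bundle $E^{0,1}\oplus T_{\mathbb C}\mathcal F$ with values in $E^{1,0}$, with the differential $\bar D$ given in charts by $\bar\partial_z+d_t$. The symbol of $\bar D$ at a nonzero real covector is exterior multiplication by its restriction to that bundle, which is nonzero. So this complex is elliptic, and its Sobolev cohomology is finite-dimensional. If $\alpha\in H$ equals $\bar D\xi$, then $d_t\xi=0$, so $\alpha\in V$ and $\alpha=0$. Hence $H$ injects into that cohomology. $\square$

In particular, $\bar\partial$ identifies the orthogonal complement of $H^0$ in $B^0_{l+1}$ with $V$. Thus $V$ corresponds to the vector space factor of [Me].

# II. Deformations of constant type

## 3. Local model of the space of transversely integrable deformations

We first recall the statement in question. In [Me], a small field $\chi\in A^0_{l+1}$ orthogonal to $H^0$ acts on $A^1_l$ by $\omega\mapsto e(\chi)\cdot\omega$. Here $e$ is the exponential of a connection, and $e(0)\cdot\omega=\omega$. The set $K_l$ consists of the $\omega\in A^1_l$ such that $\bar\partial^*\omega=0$ and $F(e(\chi)\cdot\omega)=0$ for some $\chi$.

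Theorem 10.1 of [Me] asserts that (i) $K_l$ is a finite-dimensional analytic set near $0$, and (ii) $\Xi_l(\chi,\omega)=e(\chi)\cdot\omega$, for $\omega\in K_l$, is a local analytic isomorphism onto $\{F=0\}$. Whatever the connection,
$$K_l\supset\{\omega\in A^1_l\mid\bar\partial^*\omega=0,\ F(\omega)=0\},\tag{3.1}$$
and (ii) forces equality.

*Remark.* The map $\Xi_l$ has to be changed in any case. Take an elliptic curve with its flat connection. At a zero of $\chi$, formula (5.8) of [Me] gives
$$e(s\chi)\cdot0=-s\,\bar\partial\chi\,\big/\,\big(1+\overline{s\,\partial\chi}\big),$$
which in general is not holomorphic in $s\in\mathbb C$.

Analytic spaces are understood in Douady's sense [Do] and need not be reduced. Thus a holomorphic germ $G$ vanishes on the space $\{F=0\}$ when $G=\Lambda\cdot F$ for a holomorphic operator-valued germ $\Lambda$. Consider the germs at $0$
$$\mathcal T=\{\omega\in B^1_l\mid F(\omega)=0\},\qquad K=\{\omega\in S\mid F(\omega)=0\}.$$

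**Theorem 3.1.** *The following conditions are equivalent.*

*(a) The operator $\bar\partial:B^1_l\to B^2_{l-1}$ has closed range.*

*(b) The germ $K$ is a finite-dimensional analytic space.*

*(c) The germ $\mathcal T$ is isomorphic to the product of a Banach space and a finite-dimensional analytic space.*

*When they hold, there is an isomorphism of analytic germs*
$$\Xi:V\times K\longrightarrow\mathcal T,\qquad \Xi(0,\kappa)=\kappa,$$
*tangent at the origin to $(v,\kappa)\mapsto v+\kappa$. The transverse structures $\Xi(v,\kappa)$ and $\kappa$ are isomorphic through a $C^1$ isotopy preserving $\mathcal F$.*

Composing with $\Xi^{-1}$ and projecting to $K$ gives completeness.

**Corollary 3.2.** *Assume (a). For every germ of analytic family $\omega:(L,0)\to\mathcal T$ there is an analytic germ $f:(L,0)\to K$ such that $\omega(x)$ is isomorphic to $f(x)$ for all $x$ near $0$.*

*Remark.* By Lemma 2.1, the Zariski tangent space $H$ of $K$ is finite-dimensional even when (a) fails. We do not know whether the underlying set of $K$ is then still a finite-dimensional analytic set.

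## 4. Two lemmas

Let $R=\mathbb C\oplus\mathfrak m$ be a finite-dimensional local $\mathbb C$-algebra. An *$R$-point* of $\mathcal T$ is an element $\omega\in B^1_l\otimes\mathfrak m$ with $F(\omega)=0$. Holomorphic germs are evaluated at such points by their Taylor series.

The form $\bar\partial_\omega\xi$ has one derivative fewer than $\omega$. The first lemma approximates it by forms which lose none.

**Lemma 4.1.** *Let $\omega$ be an $R$-point of $\mathcal T$ and let $\xi\in B^0_{l+1}$. There are $\alpha_s\in B^1_l\otimes R$ such that, as $s\to0$,*
$$\alpha_s\to\bar\partial_\omega\xi\quad\text{and}\quad\bar\partial_\omega\alpha_s\to0\quad\text{in }L^2_{l-1},\qquad (\alpha_s \bmod\mathfrak m)\to\bar\partial\xi\quad\text{in }L^2_l .$$

*Proof.* Formulas (1.3) and (1.4) do not involve $\bar\omega$. So they hold with coefficients in $R$, as does the invariance of the equation $F=0$. Let $\phi_s$ be the flow of $\xi+\bar\xi$, and put
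$$\omega_s=\phi_s^*\omega,\qquad \delta_s(\xi)=(\omega_s-\omega)/s .$$
By (S1), (S2) and the chain rule, $\omega_s$ is continuous in $L^2_l$ and of class $C^1$ in $L^2_{l-1}$. Its reduction modulo $\mathfrak m$ is $(\partial h_s)^{-1}\bar\partial h_s$, which is $C^1$ in $L^2_l$. Hence $\delta_s\to\bar\partial_\omega(\xi+\omega(\bar\xi))$ in $L^2_{l-1}$, and $(\delta_s\bmod\mathfrak m)\to\bar\partial\xi$ in $L^2_l$.

Subtracting $F(\omega)=0$ from $F(\omega_s)=0$ gives $\bar\partial_\omega\delta_s=\frac s2[\delta_s,\delta_s]$. By (1.1),
$$\|\bar\partial_\omega\delta_s\|_{l-1}\le C\,\|\omega_s-\omega\|_l\,\|\delta_s\|_{l-1}\longrightarrow0 .$$
Now take $\alpha_s=\frac12\big(\delta_s(\xi)-i\,\delta_s(i\xi)\big)$, which cancels the term in $\bar\xi$. $\square$

The second lemma is a weak form of H. Cartan's division theorem with bounds.

**Lemma 4.2.** *Let $I=(g_1,\dots,g_r)$ be an ideal of germs at $0\in\mathbb C^m$. Let $G$ be a holomorphic germ on $V\times\mathbb C^m$ with values in a Hilbert space. Suppose that $\ell\circ G(v,\cdot)\in I$ for all small $v$ and all continuous linear forms $\ell$. Then $G(v,\kappa)=\sum_j g_j(\kappa)G_j(v,\kappa)$ for some holomorphic germs $G_j$.*

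*Proof.* Fix a small polydisc $D$. Let $\mathcal I$ be the space of square-integrable holomorphic functions on $D$ whose germ lies in $I$. It is closed, because $I=\bigcap_\nu(I+\mathfrak n^\nu)$ by Krull's theorem, $\mathfrak n$ being the maximal ideal.

Let $\mathcal I_\nu$ be the Hilbert space of tuples $(f,f_1,\dots,f_r)$ where $f\in\mathcal I$, the $f_j$ are holomorphic and square-integrable on $D/\nu$, and $f=\sum g_jf_j$ there. The images of the projections $\mathcal I_\nu\to\mathcal I$ cover $\mathcal I$. By Baire's theorem and the open mapping theorem, one of these projections is onto, so it has a bounded linear right inverse. Apply this inverse to each coordinate of $G(v,\cdot)$ in an orthonormal basis. This is a bounded linear operation, so the result is holomorphic in $v$. $\square$

## 5. Proof of Theorem 3.1

*Construction of $\Xi$.* Assume (a). By Lemma 2.1 we can choose a closed complement $B'$ of $H^0$ in $B^0_l$, and a closed complement $W$ of $\bar\partial B^0_l$ in $B^1_{l-1}$ which contains $H$.

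The map $(\eta,w)\mapsto\bar\partial_\omega\eta+w$ from $B'\times W$ to $B^1_{l-1}$ is invertible for $\omega=0$, hence for small $\omega\in B^1_l$. Write its inverse as $(\eta_\omega,\rho_\omega)$, so that
$$\alpha=\bar\partial_\omega(\eta_\omega\alpha)+\rho_\omega\alpha .\tag{5.1}$$
Let $\pi_V:B^1_l\to V$, $\pi_H:W\to H$ and $P:B^2_{l-1}\to\bar\partial B^1_l$ be the orthogonal projections. Define
$$L_\omega:B^1_l\to V\times H\times\bar\partial B^1_l,\qquad L_\omega\alpha=(\pi_V\alpha,\ \pi_H\rho_\omega\alpha,\ P\bar\partial_\omega\alpha).$$
In the decomposition $B^1_l=V\oplus H\oplus(\operatorname{Ker}\bar\partial)^\perp$, the operator $L_0$ is triangular with invertible diagonal. So
$$Y_\omega v=L_\omega^{-1}(v,0,0)$$
is holomorphic in $\omega$ near $0$, and $Y_0v=v$. For small $(v,\kappa)\in V\times S$, solve in $B^1_l$
$$\dot\omega=Y_\omega v,\qquad\omega(0)=\kappa,\tag{5.2}$$
and put $\Xi(v,\kappa)=\omega(1)$. Then $\omega(s)=\Xi(sv,\kappa)$. The map $\Xi$ is holomorphic and tangent to $(v,\kappa)\mapsto v+\kappa$, so it is a local biholomorphism from $V\times S$ to $B^1_l$.

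The restriction of $PF$ to $S$ is a submersion at $0$. Its zero set $\mathcal N$ is a manifold with tangent space $H$, hence of finite dimension. Since $P\bar\partial_\omega Y_\omega=0$, the map $PF$ is constant along (5.2). Therefore $\Xi$ identifies $V\times\mathcal N$ with the manifold $\{PF=0\}$, inside which $F$ defines $\mathcal T$. It remains to follow the full equation $F=0$.

**Lemma 5.1.** *At every $R$-point $\omega$ of $\mathcal T$, we have $\rho_\omega Y_\omega=0$.*

*Proof.* Let $v\in V$. Write $v=\bar\partial\xi$ with $\xi\in B'\cap B^0_{l+1}$, and take $\alpha_s$ from Lemma 4.1. Then $\rho_\omega\alpha_s\to\rho_\omega\bar\partial_\omega\xi=0$, and so
$$\alpha_s-Y_\omega\pi_V\alpha_s=L_\omega^{-1}(0,\ \pi_H\rho_\omega\alpha_s,\ P\bar\partial_\omega\alpha_s)\longrightarrow0 .$$
Applying $\rho_\omega$, we obtain
$$\rho_\omega Y_\omega\pi_V\alpha_s\longrightarrow0.\tag{5.3}$$
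Suppose that $\rho_\omega Y_\omega\equiv0$ modulo $\mathfrak m^j$, which is trivial for $j=0$. Modulo $\mathfrak m^{j+1}$, the left side of (5.3) then depends only on $\alpha_s\bmod\mathfrak m$, so it tends to $\rho_\omega Y_\omega v$. As $v$ is arbitrary, $\rho_\omega Y_\omega\equiv0$ modulo $\mathfrak m^{j+1}$. The lemma follows because $\mathfrak m$ is nilpotent. $\square$

*The product decomposition.* Let $I\subset\mathcal O_{\mathcal N,0}$ be the ideal generated by the functions $\ell\circ F|_{\mathcal N}$. Finitely many of them, say $g_j=\ell_j\circ F|_{\mathcal N}$, generate it. Fix a small $v$, and put $R_\nu=\mathcal O_{\mathcal N,0}/(I+\mathfrak n^\nu)$.

The Taylor expansion of $\Xi(sv,\kappa)$, for $\kappa\in\mathcal N$, is a power series $\omega(s)$ with coefficients in $B^1_l\otimes R_\nu$, and $F(\omega(0))=0$. By (1.2), (5.1) and (5.2),
$$\frac d{ds}F(\omega)=\bar\partial_\omega Y_\omega v=-[F(\omega),\eta_\omega Y_\omega v]+\bar\partial_\omega(\rho_\omega Y_\omega v),\tag{5.4}$$
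an identity with coefficients in $B^2_{l-2}\otimes R_\nu$.

If $F(\omega)\equiv0$ modulo $s^j$, then Lemma 5.1, applied to $R_\nu[s]/(s^j)$, gives $\rho_\omega Y_\omega\equiv0$ modulo $s^j$. Then (5.4) gives $F(\omega)\equiv0$ modulo $s^{j+1}$. By induction, $F(\omega)$ and $\rho_\omega Y_\omega v$ vanish identically.

Put $s=1$ and let $\nu$ vary. Krull's theorem shows that the two maps $F\circ\Xi$ and $\rho_\Xi Y_\Xi v$ on $V\times\mathcal N$ satisfy the hypothesis of Lemma 4.2. In particular,
$$F(\Xi(v,\kappa))=\sum_jg_j(\kappa)\,G_j(v,\kappa).\tag{5.5}$$
Apply $\ell_i$ and compare with $v=0$:
$$\ell_iF(\Xi(v,\kappa))=g_i(\kappa)+\sum_j\ell_i\big(G_j(v,\kappa)-G_j(0,\kappa)\big)\,g_j(\kappa).$$
The matrix acting on $g$ here is close to the identity. So $g$ is in turn a holomorphic multiple of $F\circ\Xi$, and these two maps define the same analytic subspace of $V\times\mathcal N$.

For $v=0$ this says that $K$ is the subspace $\{g=0\}$ of $\mathcal N$, which proves (b). With $v$ variable it says that $\Xi:V\times K\to\mathcal T$ is an isomorphism, which proves (c).

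*The isotopy.* Let $\kappa$ be a point of $K$ and $\omega_s=\Xi(sv,\kappa)$. Lemma 4.2 also shows that $\rho_\Xi Y_\Xi v$ vanishes on $V\times K$. By (5.1) and (5.2), it follows that $\dot\omega_s=\bar\partial_{\omega_s}\eta_s$ for a continuous path $\eta_s$ in $B^0_l\subset C^1$.

Since $\omega_s$ is small, the pointwise equation $\xi_s+\omega_s(\bar\xi_s)=-\eta_s$ defines a continuous path of isochronous $C^1$ fields. The isotopy $\phi_s$ generated by $\xi_s+\bar\xi_s$ preserves $\mathcal F$, and $\frac d{ds}\phi_s^*\omega_s=0$ by (1.4). Hence $\phi_1^*\,\Xi(v,\kappa)=\kappa$.

*Necessity of (a).* Suppose that $\mathcal T\simeq V'\times K'$ with $K'\subset\mathbb C^m$. Represent the isomorphism and its inverse by holomorphic germs $f:B^1_l\to V'\times\mathbb C^m$ and $f'$. Then $\mathrm{id}-f'\circ f=\Lambda\cdot F$, so
$$\mathrm{id}=df'_0\,df_0+\Lambda(0)\,\bar\partial .$$
Since $F\circ f'$ vanishes on $V'\times\{0\}$, we have $df'_0(V')\subset\operatorname{Ker}\bar\partial$. Projecting to $(\operatorname{Ker}\bar\partial)^\perp$, we see that $\bar\partial$ is left invertible there modulo an operator of finite rank. Its range is therefore closed, and (c) implies (a).

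The same argument, with $S$ in place of $B^1_l$ and $V'=0$, shows that (b) implies (a), because $\bar\partial S=\bar\partial B^1_l$. $\square$

## 6. The Riemannian case and the case of codimension one

**Proposition 6.1.** *Condition (a) holds if $p=1$. It also holds if $\mathcal F$ is Riemannian, and then $A^q_k=B^q_k$.*

*Proof.* If $p=1$, then $B^2_{l-1}=0$.

If $\mathcal F$ is Riemannian, averaging with $J$ gives a holonomy invariant Hermitian metric on the local leaf spaces. Let $\exp$ and $\tau$ be the exponential map and the geodesic parallel transport of its Chern connection. Let $\beta$ be a cut-off function with small support, equal to $1$ near $0$. The usual intrinsic quantization [Wi],
$$\operatorname{Op}(a)\alpha(z)=(2\pi)^{-2p}\int_{T^*_z}\int_{T_z}e^{-i\langle\zeta,y\rangle}a(z,\zeta)\,\beta(|y|)\,\tau_y^{-1}\alpha(\exp_zy)\,dy\,d\zeta ,$$
is a pseudodifferential operator with principal symbol $a$, whose kernel is supported near the diagonal. If $a$ is holonomy invariant, so is this formula, and $\operatorname{Op}(a)$ acts on isochronous forms on $X$.

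The symbols $\beta(\varepsilon|\zeta|)$ give smoothing operators which tend strongly to the identity as $\varepsilon\to0$. Hence $A^q_k=B^q_k$.

The symbol $(1-\beta(|\zeta|))\,|\zeta^{0,1}|^{-2}(i\zeta^{0,1}\wedge\cdot\,)^*$ gives an operator $Q$ of order $-1$ such that $\mathrm{id}-\bar\partial Q-Q\bar\partial$ has order $-1$. An element $\alpha$ of $S$ is orthogonal to $\bar\partial Q\alpha$, so
$$\|\alpha\|_l\le\|\alpha-\bar\partial Q\alpha\|_l\le C(\|\bar\partial\alpha\|_{l-1}+\|\alpha\|_{l-1}).$$
By Rellich's lemma, $\bar\partial S$ is closed. $\square$

This covers three of the four families of examples in [Me, §4]: Sasakian manifolds, foliations of complex codimension one, and suspensions with complex base. The remaining family, that of CR structures invariant under a transverse flow, contains our counterexample.

# III. A counterexample

## 7. An $\mathbb R$-polarized manifold

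The construction combines two known ingredients. One is a shear of a torus, a familiar source of pathologies in basic cohomology (see [C-R]). The other is that a monomial outside the ideal $(x^N,y^N)$ can be a combination of $x^N$ and $y^N$ with non-smooth coefficients (see [Br]).

Let $\mathbb T$ be the cube of an elliptic curve, with coordinates $b=(b_1,b_2,b_3)$. Write $x=b_1$ and $y=b_2$, and let $Z$ be the curve $\{x=y=0\}$. Let $L_1$, $L_2$ be the line bundles of the divisors $\{x=0\}$, $\{y=0\}$. Their canonical sections define a holomorphic bundle map
$$\sigma:U=L_1^{-16}\oplus L_2^{-16}\oplus(L_1L_2)^{-15}\longrightarrow\mathcal O .$$
It is surjective away from $Z$. Near $Z$, in suitable frames,
$$\sigma=(x^{16},\ y^{16},\ x^{15}y^{15}).$$

Pull $\mathcal O\oplus U\oplus\mathcal O$ back to $\mathbb T\times\mathbb T$ by $(b,w)\mapsto b$, and denote the fibre coordinates by $(r,u,v)$. Remove the zero section and divide by the homothety of ratio $2$. This gives a compact complex manifold $M$ of dimension $11$, with the automorphism
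$$\gamma(b,w;\,r,u,v)=(b,\ w+b;\ r,\ u,\ v+\sigma(b)u).$$

Let $X$ be the mapping torus of $\gamma$. Let $\mathcal F$ be given by the suspension flow, and let $E$ be tangent to the copies of $M$. Then $X$ is a Levi-flat $\mathbb R$-polarized CR manifold of dimension $23$, and our standing assumption reads $l\ge13$. *The isochronous forms on $X$ are the $\gamma$-invariant forms on $M$.*

**Lemma 7.1.** *The automorphism $\gamma$ preserves a linear connection on $M$.*

*Proof.* Pull back from $\mathbb T$ a connection $\nabla^0$ on $\mathcal O\oplus U\oplus\mathcal O$ which respects the three summands. Put $\hat\sigma(r,u,v)=(0,0,\sigma u)$. Let $\Psi$ be obtained from the $1$-form $\nabla^0\hat\sigma$ by replacing $db_j,d\bar b_j$ with $dw_j,d\bar w_j$.

Any product of two of the endomorphisms involved is zero. Hence
$$\gamma^*\nabla^0=\nabla^0+\nabla^0\hat\sigma,\qquad \gamma^*\Psi=\Psi+\nabla^0\hat\sigma,$$
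and $\nabla=\nabla^0-\Psi$ is invariant. It splits the tangent bundle of the total space into horizontal and vertical parts. Equip these with the pull-backs of the flat connection of $\mathbb T\times\mathbb T$ and of $\nabla$. The sum is invariant under $\gamma$ and under homotheties. $\square$

We need to pass from $\mathbb T$ to $M$ and back. For *any* $U$-valued form $a=a_j\,d\bar b_j$ on $\mathbb T$, put
$$a^\sharp=d\bar b_j\otimes r\,a_j\,\partial_u+d\bar w_j\otimes r\,(\sigma a_j)\,\partial_v .\tag{7.1}$$
This form is invariant, because
$$\gamma^*(r\,a_j\partial_u)=r\,a_j\partial_u-r(\sigma a_j)\partial_v,\qquad \gamma^*d\bar w_j=d\bar w_j+d\bar b_j .$$
Similarly, if $\chi$ is a section of $U$ with $\sigma\chi=0$, then $\chi^\sharp=r\chi\,\partial_u$ is invariant and $\bar\partial\chi^\sharp=(\bar\partial\chi)^\sharp$.

In the other direction, consider the invariant submanifold $\Sigma=\{r=1,\ u=0,\ v=0\}\simeq\mathbb T\times\mathbb T$. Denote by superscripts $u$ and $v$ the corresponding normal components along $\Sigma$, and by $\langle\cdot\rangle$ the average in $w$. An invariant field $\xi$ satisfies $\xi^v(b,w+b)=\xi^v(b,w)+\sigma\xi^u(b,w)$. Hence
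$$\sigma\langle\xi^u\rangle=0.\tag{7.2}$$
Since $d\gamma$ sends $\partial_{\bar b_1}$ to $\partial_{\bar b_1}+\partial_{\bar w_1}$ along $\Sigma$, an invariant $1$-form $\alpha$ satisfies in the same way
$$\sigma\langle\alpha^u(\partial_{\bar b_1})\rangle=\langle\alpha^v(\partial_{\bar w_1})\rangle.\tag{7.3}$$

## 8. Failure of finite dimension

**Theorem 8.1.** *For this manifold $X$, for every $l\ge13$, and for every choice of Sobolev inner products and of connection, the set $K_l$ contains embedded $C^1$ balls of every dimension through $0$. Thus assertion (i) of* [Me, Theorem 10.1] *is false.*

We begin with the linear statement.

**Lemma 8.2.** *There is an infinite-dimensional vector space $\Gamma\subset A^1_l$ of forms of class $C^{l+1}$ such that $F|_\Gamma=0$ and $\Gamma\cap\bar\partial A^0_{l+1}=0$.*

*Proof.* Put $m=l-11$, so that $L^2_{l+1}(X)\subset C^m$. Let $\langle\xi^u\rangle_3$ denote the third component of $\langle\xi^u\rangle$. Then
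$$\mathcal J(\xi)=\partial_{\bar x}^{\,m}\langle\xi^u\rangle_3\big|_Z$$
defines a continuous linear map from $B^0_{l+1}$ to $C^0(Z)$.

Suppose that $\xi$ is smooth. Apply $\partial_x^{15}\partial_y^{15}\partial_{\bar x}^{\,m}$ to (7.2) and restrict to $Z$. The terms containing $x^{16}$ and $y^{16}$ disappear, leaving $(15!)^2\mathcal J(\xi)=0$. By continuity, $\mathcal J$ vanishes on $A^0_{l+1}$.

Let $\beta(x,y)$ be a cut-off function with small support, equal to $1$ near $0$. For $g\in C^\infty(Z)$, put
$$\chi_g=g(b_3)\,\beta\,\bar x^m\left(-\frac{x^{15}y^{15}\,\bar x^{16}}{|x|^{32}+|y|^{32}},\ -\frac{x^{15}y^{15}\,\bar y^{16}}{|x|^{32}+|y|^{32}},\ 1\right).$$
Then $\sigma\chi_g=0$. Apart from the factor $g\beta$, the first two components are homogeneous of degree $m+14=l+3$ in $(x,y)$. So $\chi_g$ is of class $C^{l+2}$. Moreover $\mathcal J(\chi_g^\sharp)=m!\,g$.

Let $\Gamma$ be the space of the forms $\lambda_g=\bar\partial\chi_g^\sharp=(\bar\partial\chi_g)^\sharp$. Approximate $\bar\partial\chi_g$ in $C^l$ by arbitrary smooth $U$-valued forms $a_\nu$. The forms $a_\nu^\sharp$ are smooth and invariant, and they tend to $\lambda_g$. Hence $\lambda_g\in A^1_l$.

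The form $\lambda_g$ is closed. Its coefficients are fields in the $u$-directions which do not depend on $u$, so they commute. Thus $F(\lambda_g)=0$.

Finally, suppose that $\lambda_g=\bar\partial\xi$ with $\xi\in A^0_{l+1}$. Then $\chi_g^\sharp-\xi$ is holomorphic and invariant, so it lies in $A^0$. Hence $\mathcal J(\chi_g^\sharp)=0$, that is, $g=0$. This shows both that $\Gamma\cap\bar\partial A^0_{l+1}=0$ and that $g\mapsto\lambda_g$ is injective. $\square$

*Proof of Theorem 8.1.* Let $\Gamma_0\subset\Gamma$ have finite dimension. For a small $\xi\in A^0_{l+1}$ orthogonal to $H^0$, let $f_\xi=\exp(\xi+\bar\xi)$ be the diffeomorphism of $M$ given by the connection of Lemma 7.1. It commutes with $\gamma$. For small $\lambda\in\Gamma_0$, put
$$G(\xi,\lambda)=f_\xi^*\lambda .$$
By (1.3) and (S1), $G$ is a $C^1$ map into $B^1_l$. We have $F\circ G=0$ and $dG_0(\xi,\lambda)=\bar\partial\xi+\lambda$.

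The map $G$ takes its values in $A^1_l$. Indeed $f_\xi^*\lambda$ is continuous in $(\xi,\lambda)\in A^0_{l+1}\times A^1_l$, and it is smooth when $\xi$ and $\lambda$ are.

Let $\pi$ be the orthogonal projection of $A^1_l$ onto the closed subspace $\bar\partial A^0_{l+1}$. The implicit function theorem solves $\pi G(\xi,\lambda)=0$ by a $C^1$ map $\xi(\lambda)$. By (3.1), the map $\lambda\mapsto G(\xi(\lambda),\lambda)$ takes its values in $K_l$. Its differential at $0$ is $\lambda\mapsto\lambda-\pi\lambda$, which is injective by Lemma 8.2. It therefore embeds a neighbourhood of $0$ in $\Gamma_0$, and $\dim\Gamma_0$ is arbitrary. $\square$

Enlarging $A^q_k$ to $B^q_k$ does not suffice to repair the statement for analytic spaces.

**Proposition 8.3.** *For the same $X$ and every $l\ge13$, the equivalent conditions of Theorem 3.1 fail.*

*Proof.* For a function $c$ on $\mathbb T$, put
$$\Theta(c)=\bar\partial(\partial_{\bar b_j}c)\wedge d\bar w_j\otimes r\,\partial_v .$$
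By (7.1), $\Theta(\sigma\chi)=\bar\partial\big((\bar\partial\chi)^\sharp\big)$ for every smooth section $\chi$ of $U$.

Take $c=\beta\,\bar x^{l+2}$. It is the $C^{l+1}$ limit, as $\nu\to\infty$, of the functions $(1-\beta(\nu x,\nu y))\,c$. These vanish near $Z$, so they have the form $\sigma\chi_\nu$ with $\chi_\nu$ smooth. Thus $\Theta(c)$ lies in the closure of $\bar\partial B^1_l$.

Suppose that $\Theta(c)=\bar\partial\alpha$ with $\alpha\in B^1_l\subset C^{l-12}$. Take the $v$-component along $\Sigma$ and average in $w$. The coefficients of $d\bar b_i\wedge d\bar w_1$ show that $\langle\alpha^v(\partial_{\bar w_1})\rangle-\partial_{\bar x}c$ is holomorphic on $\mathbb T$, hence constant. By (7.3) it vanishes on $Z$, so it is zero.

Now restrict (7.3) to $y=0$, near $x=0$. We get $(l+2)\,\bar x^{l+1}=x^{16}f$ with $f$ of class $C^{l-12}$. This is impossible, since $\bar x^{l+1}/x^{16}$ is homogeneous of degree $l-15$ and is not a polynomial in $x,\bar x$. $\square$

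*Remark.* The proof of [Me, Proposition 11.1] has two gaps. It bounds the kernel of the Laplacian by the space of all closed isochronous forms, which is claimed to be finite-dimensional but contains $\bar\partial A^0$ in degree one. It then deduces that the range is closed from self-adjointness and the finite dimension of the kernel, which is not a valid inference. Lemma 8.2 and Proposition 8.3 show, respectively, that these gaps cannot be filled.
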